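# A short proof of the Bonneux–Kuijlaars theorem on the zeros of exceptional Laguerre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonneux and Kuijlaars proved that every simple zero outside $[0,\infty)$ of a Laguerre Wronskian attracts a zero of the associated exceptional Laguerre polynomials at rate $O(n^{-1/2})$. We give a one-page proof from three textbook properties of Laguerre polynomials and Rouché's theorem. It needs no restriction on the parameter. A short supplement removes the assumption that the zero is simple and shows that the rate is exact.

## 1. Introduction

Fix $\alpha\in\mathbb R$ and partitions $\lambda,\mu$ of lengths $r_1,r_2$. Put
$$r=r_1+r_2,\qquad d=|\lambda|+|\mu|,\qquad n_j=\lambda_j+r_1-j,\qquad m_j=\mu_j+r_2-j.$$
Let $f_1,\dots,f_r$ be the linearly independent functions
$$L^{(\alpha)}_{n_1}(x),\ \dots,\ L^{(\alpha)}_{n_{r_1}}(x),\qquad e^xL^{(\alpha)}_{m_1}(-x),\ \dots,\ e^xL^{(\alpha)}_{m_{r_2}}(-x).$$
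The index $n$ runs over the integers for which $s=n-d+r_1$ is nonnegative and different from every $n_j$. Write $y=L_s^{(\alpha)}$. The *generalized* and *exceptional Laguerre polynomials* are
$$\Omega=\Omega^{(\alpha)}_{\lambda,\mu}=e^{-r_2x}\operatorname{Wr}[f_1,\dots,f_r],\qquad P_n=L^{(\alpha)}_{\lambda,\mu,n}=e^{-r_2x}\operatorname{Wr}[f_1,\dots,f_r,y].$$
Zeros of $P_n$ in $(0,\infty)$ are called *regular*, and the others *exceptional*. Zeros are counted with multiplicity. We put $G=\mathbb C\setminus[0,\infty)$, and for $x\in G$ we take $\sqrt{-x}$ with positive real part.

The main asymptotic theorem of Bonneux and Kuijlaars is the following, under the additional hypothesis $\alpha+r>-1$. It is Theorem 6.6 of [BK] in the arXiv numbering, which we use throughout.

**Theorem A.** *Let $z\in G$ be a simple zero of $\Omega$. There is $c>0$ such that, for all large $n$, $P_n$ has an exceptional zero in the disc $|x-z|<c/\sqrt n$.*

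### Previous work

The only earlier proof for general $\lambda,\mu$ known to me is that of [BK]. It adapts the argument of Kuijlaars and Milson [KM] for Hermite polynomials and has three stages.

1. It shows that $P_n^2x^{\alpha+r}e^{-x}/\Omega^2$ has zero residue at $z$. This uses a Darboux–Crum transformation, a trivial monodromy theorem of García-Ferrero, Gómez-Ullate and Milson, and a theorem of Duistermaat and Grünbaum.
2. It shows that $P_n$ has boundedly many exceptional zeros and at least a constant times $\sqrt n$ zeros in $[0,1]$. This uses degree bounds for minors, an expansion of $P_n$ in Laguerre polynomials, the Beardon–Driver interlacing theorem, and estimates for small Laguerre zeros.
3. It balances the terms of a logarithmic derivative at $z$, treating real and nonreal $z$ separately.

Building on these results, Simanek [Si] showed that the attracted zero is $z-\sqrt{-z}/\sqrt n+o(n^{-1/2})$ when $\alpha>-1$, $\lambda$ is even and all zeros of $\Omega$ are simple. He proved the same for the type III family.

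For one-step families, convergence of the exceptional zeros had been deduced earlier from the classical outer asymptotics of Laguerre polynomials, by Ho and Sasaki [HS] and by Gómez-Ullate, Marcellán and Milson [GMM]. We take up their idea of dividing by a classical polynomial.

### What is new

Section 2 is a complete proof of Theorem A for every real $\alpha$. It uses none of the three stages above and quotes no asymptotic formula. It needs no information about the regular zeros of $P_n$, nor even the degrees of $P_n$ and $\Omega$.

Section 3 proves the following extension, which to my knowledge is new.

**Theorem B.** *Let $\alpha\in\mathbb R$ and let $z\in G$ be a zero of $\Omega$ of multiplicity $\nu$. There is $c>0$ such that, for all large $n$, the disc $|x-z|<c/\sqrt n$ contains exactly $\nu$ zeros of $P_n$. Their arithmetic mean is*
$$z-\frac{\sqrt{-z}}{\sqrt n}+O\Big(\frac1n\Big).$$
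*For large $n$, every zero of $P_n$ in a given compact subset of $G$ lies in one of these discs.*

Multiple zeros do occur: [BK] gives the example $\Omega^{(-7/4)}_{(1),(2)}=-\frac12(x+\frac34)^3$.

For completeness, Section 4 gives short proofs of the theorems of [BK] on regular zeros, and the appendix does the same for their reduction formula. Neither is needed for Theorems A and B.

## 2. Proof of Theorem A

We use three facts about $Y=L_k^{(\beta)}$, all found in [Sz, §5.1 and Theorem 3.3.1]:

- $xY''+(\beta+1-x)Y'+kY=0$;
- $Y'=-L_{k-1}^{(\beta+1)}$;
- if $\beta>-1$, all zeros of $Y$ are positive.

**Lemma 1.** *Fix $j\ge0$ and a compact set $K\subset G$. For large $n$, $y^{(j)}$ has no zero in $K$, and uniformly on $K$*
$$u_j:=\frac{y^{(j+1)}}{y^{(j)}}=-\frac{\sqrt n}{\sqrt{-x}}+O(1).$$

This estimate is classical and is usually derived from Perron's formula [Sz, Theorem 8.22.3]. We obtain it directly from the Riccati equation.

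*Proof.* Put $w=\sqrt{-x}$, $k=s-j$ and $\beta=\alpha+j$, so that $k=n+O(1)$. The polynomial $Y=y^{(j)}=\pm L_k^{(\beta)}$ satisfies
$$xY''+(\beta+1-x)Y'+kY=0.\tag{1}$$

Suppose first that $\beta>-1$. Then $u=u_j=\sum_i(x-x_i)^{-1}$ with all $x_i>0$. Since $x_i-x=x_i+w^2$,
$$-\operatorname{Re}(wu)=\operatorname{Re}w\,\sum_i\frac{x_i+|x|}{|x-x_i|^2}\ \ge\ |x|\,(\operatorname{Re}w)\,|u'|.$$
Hence $\operatorname{Re}(wu)\le0$, and $u'=O(|u|)$ on $K$. Dividing (1) by $Y$ and using $Y''/Y=u'+u^2$ gives
$$(wu-\sqrt k)(wu+\sqrt k)=xu'+(\beta+1-x)u=O(|u|).$$
Because $\operatorname{Re}(wu)\le0$, the first factor is nonzero and has modulus at least $|wu|$. So the second factor is $O(1)$, which is the claim.

The remaining values of $j$ follow by downward induction. If the claim holds for $j+1$, dividing (1) by $Y'$ gives
$$kY/Y'=-xu_{j+1}+O(1)=-w\sqrt n+O(1).$$
Thus $Y\neq0$ on $K$ for large $n$, and $Y'/Y=-\sqrt n/w+O(1)$. ∎

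*Proof of Theorem A.* Expanding the Wronskian along the column of $y$ gives
$$P_n=\Omega\,y^{(r)}+Q_1y^{(r-1)}+\dots+Q_ry,\tag{2}$$
where the polynomials $Q_k$ do not depend on $n$. By Lemma 1,
$$y^{(r-k)}/y^{(r)}=(u_{r-k}\cdots u_{r-1})^{-1}=O(n^{-k/2}).$$
So on any fixed closed disc in $G$, the function $P_n/y^{(r)}$ is holomorphic for large $n$, and
$$\left|\frac{P_n}{y^{(r)}}-\Omega\right|\le\frac C{\sqrt n}.\tag{3}$$

Since $z$ is a simple zero, we can choose the disc centred at $z$ and so small that $|\Omega(x)|\ge b|x-z|$ on it, with $b>0$. Take $c>C/b$. On the circle $|x-z|=c/\sqrt n$ we have $|\Omega|>C/\sqrt n$. By (3) and Rouché's theorem, $P_n$ has exactly one zero inside this circle. That zero lies in $G$, so it is exceptional. ∎

## 3. Multiple zeros: proof of Theorem B

Write $\partial=d/dx$, $W_0=1$ and $W_i=\operatorname{Wr}[f_1,\dots,f_i]$. Each $W_i$ is an exponential times a nonzero real polynomial. Put $g_i=W_i/W_{i-1}$ and $v_i=g_i'/g_i$. Then $v_i$ is rational, has only simple poles, and is bounded at infinity.

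Let $Q_0=\Omega$ and $a_k=Q_k/\Omega$. We use Frobenius's classical factorization of a differential operator.

**Lemma 2.** *We have*
$$\sum_{k=0}^ra_k\partial^{r-k}=(\partial-v_r)\cdots(\partial-v_1).\tag{4}$$
*The function $a_k$ is bounded at infinity, and its poles have order at most $k$. Also $a_1=-r_2-\Omega'/\Omega$.*

*Proof.* The operator $T_i\colon f\mapsto\operatorname{Wr}[f_1,\dots,f_i,f]/W_i$ is the unique monic operator of order $i$ that annihilates $f_1,\dots,f_i$. Since $T_{i-1}f_i=g_i$, the operator $(\partial-v_i)T_{i-1}$ has the same properties, so it equals $T_i$. This proves (4).

Left multiplication by $\partial-v_i$ changes the coefficients by the rule
$$a_k\mapsto a_k+a_{k-1}'-v_ia_{k-1}.$$
Both bounds follow by induction, and $a_1=-\sum v_i=-W_r'/W_r$. ∎

*Proof of Theorem B.* By Lemma 2, $(x-z)^ka_k(x)$ is holomorphic at $z$. Call its value there $c_k$, so that $c_1=-\nu$. Put
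$$F(t)=1+\sum_{k=1}^rc_kt^{-k},$$
and choose $R$ so that $|F-1|\le\frac12$ for $|t|\ge R$.

Let $h=-\sqrt{-z}/\sqrt n$ and $x=z+ht$. On $|t|=R$, Lemma 1 gives $hu_j(x)=1+O(h)$. Hence, by (2),
$$F_n(t):=\frac{P_n(x)}{\Omega(x)\,y^{(r)}(x)}=1+\sum_{k=1}^r\frac{(x-z)^ka_k(x)}{t^k\,(hu_{r-k})\cdots(hu_{r-1})}=F(t)+O(h).$$
For large $n$, therefore, $|F_n-1|\le\frac34$ on this circle. By Rouché's theorem, $P_n$ has as many zeros inside it as $\Omega y^{(r)}$, namely $\nu$.

Write these zeros as $z+ht_i$. The residue theorem and an integration by parts give
$$\sum_{i=1}^\nu t_i=\frac1{2\pi \mathrm i}\oint_{|t|=R} t\,\frac{F_n'}{F_n}\,dt=-\frac1{2\pi \mathrm i}\oint_{|t|=R}\log F_n\,dt=-c_1+O(h),$$
because $\log F=c_1/t+O(t^{-2})$ is holomorphic for $|t|\ge R$. So the mean of the zeros is $z+h+O(h^2)$.

The last assertion follows from (3) and Hurwitz's theorem. ∎

**Remark.** Kuijlaars and Milson [KM, Conjecture 1.1] conjectured that the exceptional zeros converge to the zeros of the denominator polynomial of the weight, here $\Omega$. In the orthogonal case $\alpha>-1$ with $\lambda$ even, it is known that all $d$ zeros of $\Omega$ lie in $G$, and that $P_n$ has exactly $d$ exceptional zeros for large $n$ (see [BK, §§2.2, 6.1]). Theorem B accounts for all of them. The convergence therefore holds independently of the simple-zero conjecture [BK, Conjecture 6.7].

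## 4. The regular zeros

Let $N=N(n)$ be the number of regular zeros of $P_n$, and denote them by $x_{1,n},\dots,x_{N,n}$. The following statements are Theorems 6.2, 6.3 and 6.5 of [BK], where (c) is proved for $\alpha+r>-1$.

**Theorem C.**

(a) *If $\alpha+r>-1$, then $N\ge n-2d-r_2$, and the number of simple regular zeros tends to infinity.*

(b) *For every real $\alpha$, locally uniformly in $\mathbb C$,*
$$(-1)^rn^{-\alpha-r}P_n\Big(\frac x{4n}\Big)\to\Omega(0)\,2^{\alpha+r}x^{-(\alpha+r)/2}J_{\alpha+r}(\sqrt x).$$

(c) *For every real $\alpha$, the measures $\frac1N\sum_i\delta_{x_{i,n}/N}$ converge weakly to $\frac1{2\pi}\sqrt{(4-x)/x}\,dx$ on $[0,4]$.*

As in [BK], we take as known the case $r=0$ of (b) [Sz, Theorem 8.1.3] and the case $r=0$, $\alpha>-1$ of (c) [Ga]. We also use Rodrigues' formula
$$k!\,x^\beta e^{-x}L_k^{(\beta)}=\partial^k(x^{k+\beta}e^{-x}).$$

The next lemma replaces the induction in [BK, §3]. Write $\Delta(\rho)=\prod_{i<j}(\rho_j-\rho_i)$.

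**Lemma 3.** *Let $\varphi_1,\dots,\varphi_p$ and $\psi_1,\dots,\psi_q$ be finite linear combinations of real powers of $x$, with leading terms $x^{\rho_j}$ and $x^{\sigma_j}$ respectively. As $x\to+\infty$,*
$$e^{-qx}\operatorname{Wr}[\varphi_1,\dots,\varphi_p,e^x\psi_1,\dots,e^x\psi_q]=\big(\Delta(\rho)\Delta(\sigma)+o(1)\big)\,x^{\sum\rho_j+\sum\sigma_j-\binom p2-\binom q2}.$$

*Proof.* The rows of the Wronskian come from the operators $1,\partial,\dots,\partial^{p+q-1}$. Replace these by
$$\partial^i(1-\partial)^q\quad(0\le i<p),\qquad \partial^p(\partial-1)^i\quad(0\le i<q).$$
This change of basis is block triangular with unitriangular diagonal blocks, so it has determinant $1$. After removing the factors $e^x$, the matrix becomes
$$\begin{pmatrix}\varphi_j^{(i)}+O(x^{\rho_j-i-1})&O(x^{\sigma_j-q})\\ O(x^{\rho_j-p})&\psi_j^{(i)}+O(x^{\sigma_j-i-1})\end{pmatrix}.$$
The diagonal blocks give the stated term by Vandermonde's formula.

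Any other term of the determinant uses $k\ge1$ entries from each off-diagonal block. In those $2k$ rows it loses $k(p+q)$ powers of $x$, instead of at most $k(p+q-2)$. It is therefore of lower order. ∎

In particular $\deg\Omega=d$ and $\deg P_n=n$. Lemma 2 then gives $\deg Q_k\le d$.

*Proof of Theorem C.* (a) Let $S$ be a nonzero polynomial of degree less than $s-r-d=n-2d-r_2$. By Rodrigues' formula, $\int_0^\infty SQ_k\,y^{(r-k)}x^{\alpha+r}e^{-x}dx$ is a constant multiple of
$$\int_0^\infty x^kSQ_k\ \partial^{\,s-r+k}(x^{s+\alpha}e^{-x})\,dx.$$
This vanishes by repeated integration by parts, since $\deg(x^kSQ_k)<s-r+k$ and all boundary terms at $0$ are $O(x^{\alpha+r+1})$.

By (2), $P_n$ is orthogonal to all such $S$ with respect to the weight $x^{\alpha+r}e^{-x}$. It therefore changes sign at least $n-2d-r_2$ times on $(0,\infty)$. As $\deg P_n=n$, only boundedly many of these zeros can be multiple.

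(b) Here we follow [BK]. By the case $r=0$,
$$y^{(r-k)}(x/4n)=(-1)^{r-k}L^{(\alpha+r-k)}_{s-r+k}(x/4n)=O(n^{\alpha+r-k}).$$
So only the first term of (2) contributes to the limit, and the case $r=0$ evaluates it.

(c) Fix an integer $l\ge0$ with $\alpha+l>-1$, and let $Y=L_{s-l}^{(\alpha+l)}$. It has $n+O(1)$ zeros, all positive and simple. By Rodrigues' formula, $y$ is a nonzero multiple of $x^{-\alpha}e^x\partial^l(x^{\alpha+l}e^{-x}Y)$. Also $\partial-v_i=g_i\,\partial\,g_i^{-1}$.

By (4), therefore, $P_n$ arises from $Y$, up to a constant, by $r+l$ differentiations and by multiplications with fixed real functions. These functions are smooth and nonzero on $(0,\infty)$ outside a fixed finite set $E$.

Let $I\subset(0,\infty)$ be any interval. Rolle's theorem on each component of $I\setminus E$ gives
$$\#\{\text{zeros of }P_n\text{ in }I\}\ge\#\{\text{zeros of }Y\text{ in }I\}-C,$$
with $C$ independent of $I$ and $n$. Apply this to $(0,t]$ and $(t,\infty)$, and use $\deg P_n=n$. It follows that $N=n+O(1)$, and that the numbers of zeros of $P_n$ and $Y$ in $(0,t]$ differ by $O(1)$, uniformly in $t$. The limit law for $Y$ thus transfers to $P_n$. ∎

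## Appendix. The reduction formula

Lemma 3 also shortens the proof of the algebraic theorem of [BK], their Theorem 4.2. We use the known shift of Maya diagrams [Ta, BK, GGM], but read off the constant from a leading coefficient instead of tracking it through the shifts. In this appendix $n,m,m',n'$ denote strictly decreasing lists of nonnegative integers, of lengths $r_1,r_2,r_3,r_4$.

The *Maya diagram* $(n'\,|\,n)\subset\mathbb Z$ consists of the $n_j$ and of all negative integers other than the $-1-n'_k$. Let $M_1=(n'\,|\,n)$ and $M_2=(m'\,|\,m)$. There are unique integers $t_1,t_2$ and partitions $\lambda,\mu$ with
$$M_1+t_1=\big(\emptyset\,\big|\,(\lambda_j+\ell(\lambda)-j)_j\big),\qquad M_2+t_2=\big(\emptyset\,\big|\,(\mu_j+\ell(\mu)-j)_j\big),$$
where $\ell$ denotes length. Define $\Phi(M_1,M_2,\alpha)$ to be the Laurent polynomial
$$e^{-(r_2+r_4)x}x^{(\alpha+r_1+r_2)(r_3+r_4)}\operatorname{Wr}\Big[L^{(\alpha)}_{n_j}(x);\ e^xL^{(\alpha)}_{m_j}(-x);\ x^{-\alpha}L^{(-\alpha)}_{m'_j}(x);\ e^xx^{-\alpha}L^{(-\alpha)}_{n'_j}(-x)\Big].$$

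**Theorem D.** *We have $\Phi(M_1,M_2,\alpha)=(-1)^{\varepsilon+|\lambda|+\binom{\ell(\mu)}2}\,\Pi\ \Omega_{\lambda,\mu}^{(\alpha-t_1-t_2)}$, where*
$$\varepsilon=\sum_j n_j+\sum_k m'_k+r_2r_3+\sum_{i=1}^4\binom{r_i}2,$$
$$\Pi=\prod_{j,k}(m'_k-\alpha-n_j)\prod_{j,k}(n'_k-\alpha-m_j)\prod_{j,k}(n_j+n'_k+1)\prod_{j,k}(m_j+m'_k+1).$$

In [BK] the sign is written as a formula with four cases.

*Proof.* By continuity we may assume $\alpha\notin\mathbb Z$. Write $\doteq$ for equality up to a nonzero constant factor. Put $(n'\,|\,n)^*=(n\,|\,n')$, so that $(M-1)^*=M^*+1$.

*Proportionality.* The substitutions $f(x)\mapsto e^xf(-x)$ and $f(x)\mapsto x^\alpha e^xf(-x)$ permute the four types of functions up to constants, the second one changing $\alpha$ to $-\alpha$. A common factor of $k$ functions comes out of their Wronskian as a $k$th power. Hence
$$\Phi(M_1,M_2,\alpha)(-x)\doteq\Phi(M_2,M_1,\alpha)(x)\doteq\Phi(M_1^*,M_2^*,-\alpha)(x).\tag{5}$$

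We claim that $\Phi(M_1,M_2,\alpha)\doteq\Phi(M_1-1,M_2,\alpha+1)$. If $0\in M_1$, one of the functions is $1$, so the Wronskian equals, up to sign, that of the derivatives of the others. The claim then follows from the classical formulas
$$(L_k^{(\beta)})'=-L_{k-1}^{(\beta+1)},\qquad(e^{-x}L_k^{(\beta)})'=-e^{-x}L_k^{(\beta+1)},$$
$$(x^\beta L_k^{(\beta)})'=(k+\beta)x^{\beta-1}L_k^{(\beta-1)},\qquad(x^\beta e^{-x}L_k^{(\beta)})'=(k+1)x^{\beta-1}e^{-x}L_{k+1}^{(\beta-1)}.$$
The prefactor is unchanged because $\alpha+r_1$ is.

If $0\notin M_1$, then $0\in(M_1-1)^*$. Apply the first case to $((M_1-1)^*,M_2^*,-\alpha-1)$ and use (5). This proves the claim.

By (5), $M_2$ can be shifted in the same way. Therefore
$$\Phi(M_1,M_2,\alpha)\doteq\Phi(M_1+t_1,M_2+t_2,\alpha-t_1-t_2)=\Omega^{(\alpha-t_1-t_2)}_{\lambda,\mu}.$$

*The constant.* Consider the expression, familiar from the hook formula,
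$$H(n'\,|\,n)=\frac{|\Delta(n)\Delta(n')|}{\prod_j n_j!\,\prod_k n'_k!\,\prod_{j,k}(n_j+n'_k+1)}.$$
It is invariant under shifts. Indeed, suppose $0\in M$ and pass to $M-1$. Both $|\Delta(n)|$ and $\prod n_j!$ lose the product of the nonzero $n_j$. The product $\prod n'_k!$ gains the factor $\prod(n'_k+1)$, which the double product loses. The case $0\notin M$ follows from $H(M^*)=H(M)$.

Now interchange the second and third groups of functions in $\Phi$, and apply Lemma 3 with $\rho=(n,m'-\alpha)$ and $\sigma=(m,n'-\alpha)$. Since $L_k^{(\beta)}$ has leading coefficient $(-1)^k/k!$, the leading coefficient of $\Phi$ is
$$(-1)^\varepsilon\,\Pi\,H(M_1)H(M_2).$$
The same formula, applied to the shifted diagrams, shows that $\Omega^{(\alpha-t_1-t_2)}_{\lambda,\mu}$ has leading coefficient $(-1)^{|\lambda|+\binom{\ell(\mu)}2}H(M_1)H(M_2)$. Dividing gives the result. ∎
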